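# Exact ground states of a Bose-Einstein condensate with off-diagonal periodic potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine Gross-Pitaevskii ground states in the off-diagonal periodic potential (ODPP) of two Raman couplings $\Omega_1$ and $\Omega_2$, at finite density and without an ansatz. For arbitrary couplings we give a sufficient condition for an unpolarized state to be the global minimizer. It reveals a phase near $|\Omega_1|=|\Omega_2|$ that is neither the Bloch plane wave nor the Bloch stripe, but a spin fan with spontaneous in-plane magnetization. At strong Raman coupling the condition is asymptotically sharp and gives the boundary of the polarized phase in closed form. Along $|\Omega_1|=|\Omega_2|$ this boundary tends to $g_{12}=+g$ at fixed density, whereas the two-mode theory gives $g_{12}=-g$. The stripe is absent at strong coupling, except possibly in an exponentially thin strip that we leave unresolved.

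---

Raman-induced spin-orbit coupling (SOC) gives a Bose gas two degenerate band minima [1]. Interactions then select a stripe, a plane wave or, after the minima merge, an unpolarized condensate [2,3]. Periodic potentials enrich this competition. An optical lattice can drive the condensate to an unpolarized Bloch wave [4] or pin the stripes [5]. Band-edge condensates occur in a Zeeman lattice parallel to the SOC [6], stripes compete with plane waves in a two-dimensional Raman lattice [7], and spin helices appear with cavity-induced SOC [8]. These phase diagrams rest on variational or numerical calculations.

Huang *et al.* [9] introduced the ODPP, in which the SOC is perpendicular to the lattice. They found two band minima in a star-shaped region of the $(\Omega_1,\Omega_2)$ plane, with infinite arms along $\Omega_1=\pm\Omega_2$. Projecting the interaction onto these two states, they obtained a transition between a Bloch plane wave (BPW) and a Bloch stripe (BST). Its position was given analytically for $\Omega_2=0$ and numerically otherwise.

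Here we remove this projection and minimize over all wave functions. We bound the energy from below cell by cell, after adding terms that cancel in the total. Along the SOC direction this is the device of completing a square up to a total derivative, familiar from solitons and chiral magnets [10]. We first state the phase diagram and then derive it. The appendices contain the estimates for the one-dimensional profiles.

*Model and Hamiltonian.* We take the model of Ref. [9] at zero detuning, with $\mathbf K=K\hat x$ and $\mathbf Q=Q\hat y$, in units where $Q=1$ and $\hbar=2m=1$. Translations, reflections and spin rotations bring it, up to a constant, to
$$
H=-\nabla^2+K\sigma_zp_x-\mathbf B\cdot\boldsymbol\sigma,\qquad \mathbf B=(a\cos y,\;b\sin y,\;0),
$$
where $a=|\Omega_1|+|\Omega_2|>0$ and $b=\big||\Omega_1|-|\Omega_2|\big|$. The arms of the star lie along $b=0$. Let $n=\psi^\dagger\psi$ and $s_i=\psi^\dagger\sigma_i\psi$. At mean density $\bar n$, the energy per particle is
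$$
\mathcal E[\psi]=\langle\!\langle\psi^\dagger H\psi+Gn^2+G_ss_z^2\rangle\!\rangle,\qquad\langle\!\langle n\rangle\!\rangle=1,\tag{1}
$$
with $G=(g+g_{12})\bar n/2$ and $G_s=(g-g_{12})\bar n/2$. We assume $-g<g_{12}\le g$, so that $G>0$ and $G_s\ge0$.

The double bracket is the average over a box of any width and of length $2\pi M$, with $M$ an integer. We allow every $\psi$ that is periodic up to arbitrary phases. Our bounds do not depend on the box, so they hold in the thermodynamic limit. A third dimension only adds a nonnegative gradient term.

We use components $\psi_\pm$ defined by $\psi_{\uparrow,\downarrow}=(\psi_+\mp i\psi_-)/\sqrt2$, in which
$$
\sigma_x=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
\sigma_y=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
\sigma_z=iJ,\quad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
$$
Time reversal is now complex conjugation, and real spinors have $s_z\equiv0$. The screw symmetry $\psi(y)\to J^{-1}\psi(y+\pi)$ maps every cell $[j\pi,(j+1)\pi]$ to $[0,\pi]$. We write $\langle\cdot\rangle$ for the average over this cell at fixed $x$, and $\|\psi\|^2=\langle|\psi|^2\rangle$. The cell has the mirror symmetry $\psi_\pm(y)\to\psi_\mp(\pi-y)$.

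*Helix and fan states.* Minimize the energy of one cell over real, mirror-symmetric $u(y)$ with $\|u\|=1$. For $b=0$ impose no boundary condition, and for $b>0$ impose $u_-(0)=u_+(\pi)=0$. Taking absolute values and sorting the two components does not raise the energy. We therefore choose $u_+\ge u_-\ge0$ on $[0,\pi/2]$. With $\rho=|u|^2$, the minimizer solves
$$
-u_\pm''+(W\mp a\cos y)u_\pm=b\sin y\;u_\mp,\qquad W=2G\rho-\mu.\tag{2}
$$
Each component has zero derivative at its free ends. By the maximum principle it is positive except at the imposed zeros, which are simple. We write $u=\sqrt\rho\,(\cos\frac\phi2,\sin\frac\phi2)$, where $\phi$ is the spin angle in the $xy$ plane.

For $b>0$, continuation by $u(y+\pi)=Ju(y)$ gives a stationary state whose spin winds once per period. This *helix* is the interacting counterpart of the single-minimum state.

For $b=0$, even $2\pi$-periodic continuation gives two stationary states $(u_+,\pm u_-)$. Their spin swings back and forth about $\pm\hat y$. Following the usage in magnetism [11], we call them *fans*.

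*Phase diagram.* For comparison, we first evaluate the two-mode criterion of Ref. [9]. Let $\psi_{\mathbf k}$ be a band minimum with $k_x\ne0$, and let $I_n$ and $I_s$ be its averages of $n^2$ and $s_z^2$. The state $c_1\psi_{\mathbf k}+c_2\psi_{\mathbf k}^*$ has interaction energy
$$
G\big[I_n+2|c_1c_2|^2(I_n-I_s)\big]+G_s\big(1-4|c_1c_2|^2\big)I_s .
$$
Within this projection, the BPW is selected when
$$
g_{12}/g>(3I_s-I_n)/(I_s+I_n).\tag{3}
$$

For large $a$ the band bottom is $-a+O(\sqrt a)$. Thus the kinetic energy is $O(\sqrt a)$, which gives $n=O(a^{1/4})$. The density $\tilde n$ of atoms antiparallel to $\mathbf B$ has mean $O(a^{-1/2})$. Since $s_z^2\le4n\tilde n$ and $I_n\ge1$, the right side of Eq. (3) tends to $-1$. The two-mode theory therefore predicts a BPW far out on the arms for every $g_{12}>-g$.

At fixed density the answer is different. Define
$$
f=\frac{2^{5/4}}{\cos^2(\pi/8)}\,e^{-4(\sqrt2-1)\sqrt a},\qquad
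\beta=\frac{2b}{K^2f},\qquad
\gamma=\frac{2\sqrt\pi\,a^{1/4}G_s}{K^2}.\tag{4}
$$

**Theorem 1.** Fix $K,G,\delta>0$ and let $a$ be sufficiently large. The following hold for all $G_s\ge0$, with uniqueness understood up to a global phase.

(i) If $\gamma+\beta\ge1+\delta$ and $e^{-2\sqrt a}\le b\le a$, the helix is the unique ground state.

(ii) If $\gamma\ge1+\delta$ and $b=0$, the two fans are the only ground states.

(iii) If $\gamma+\beta\le1-\delta$, the ground-state energy is
$$
\mathcal E_0-\frac{K^2f^2}{4}\Big[1-\gamma+\frac{\beta^2}{1-\gamma}+o(1)\Big],\tag{5}
$$
where $\mathcal E_0$ is the fan energy. A BPW attains this value. Outside a fraction $o(1)$ of the box, every ground state has cell polarization
$$
|\langle s_z\rangle|=f\Big[\sqrt{1-\beta^2/(1-\gamma)^2}+o(1)\Big].\tag{6}
$$

The estimates are uniform for $G$ in compact subsets of $(0,\infty)$. For $\beta<1$, the polarized phase thus ends at
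$$
\boxed{\;(g-g_{12}^c)\,\bar n=\frac{K^2}{\sqrt\pi\,a^{1/4}}\Big[1-\frac{2b}{K^2f}+o(1)\Big].\;}\tag{7}
$$
In particular $g_{12}^c\to+g$, so any fixed $g_{12}<g$ cuts off the polarized arms. This does not contradict Eq. (3), in which the density tends to zero first.

Theorem 1 also excludes the BST. A BST has $s_z\equiv0$, so its energy is independent of $G_s$, as are those of the helix and the fan. By (i) and (ii) it lies strictly above them at large $G_s$, hence at every $G_s$. This applies for large $a$ whenever $b=0$ or $b\ge e^{-2\sqrt a}$.

*Criterion for an exact ground state.* In this section and the next, $a$ is arbitrary. On one cell define
$$
q[\psi]=\big\langle|\partial_y\psi|^2+\psi^\dagger(W-\mathbf B\cdot\boldsymbol\sigma)\psi\big\rangle+\frac{\phi'(0)}{2\pi}\big[s_y(0)+s_y(\pi)\big].
$$
The natural boundary conditions of $q$ are $\psi'=\pm\frac12\phi'(0)\sigma_y\psi$ at $y=0$ and $\pi$, respectively. The state $u$ satisfies them, so it is a zero mode of $q$.

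The screw reverses $s_y$, so the boundary terms cancel between neighboring cells. Completing the square in the density gives the identity
$$
\mathcal E[\psi]-\mathcal E[u]=\operatorname{Av}\Big\{\|\psi_x\|^2+K\,\mathrm{Re}\langle(i\sigma_z\psi)^\dagger\psi_x\rangle+V\Big\},\tag{8}
$$
$$
V=q[\psi]+G\|n-\rho\|^2+G_s\|s_z\|^2 .
$$
Here $\psi_x=\partial_x\psi$, and Av averages over $x$ and over the cells.

Suppose $q\ge0$, with lowest eigenvalues $0\le\epsilon\le\Gamma$. Let $v\perp u$ be a real normalized eigenvector for $\epsilon$ with definite mirror parity. For the fan, $q\ge0$ always holds, because
$$
q[\psi]=\sum_\pm\big\langle u_\pm^2|(\psi_\pm/u_\pm)'|^2\big\rangle .\tag{9}
$$
In that case $\epsilon=0$, $v=(u_+,-u_-)$ and $\Gamma>0$.

Choose a bounded real function $\zeta(y)$ with $\|\zeta\|=1$. With $\xi=\operatorname{sgn}\cos y$, put
$$
w=u_-v_+-u_+v_-,\qquad F=\langle w\rangle,\qquad \kappa=|\langle\zeta w\rangle|,\qquad d=|\langle\xi\,u\cdot v\rangle|.
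$$
We fix the sign of $v$ so that $F\ge0$.

**Theorem 2.** Suppose $q\ge0$ and
$$
\Lambda\equiv K^2\Big[\frac{F^2}{\epsilon+4G_s\kappa^2}+\frac{2F^2}{Gd^2}+\frac1\Gamma\Big(1+\frac{2F}{d}+\frac{F\|\zeta\|_\infty}{\kappa}\Big)^2\Big]<1,\tag{10}
$$
where the term with $\|\zeta\|_\infty$ is omitted if $G_s=0$. Then
$$
\mathcal E[\psi]-\mathcal E[u]\ge(1-\sqrt\Lambda)\operatorname{Av}\{\|\psi_x\|^2+V\}.\tag{11}
$$
For $b=0$ the two fans are the only ground states. For $b>0$ and $\epsilon>0$ the helix is the only one.

*Proof.* Let $P$ project onto the span of $u$ and $v$. Put $e_\pm=(u\pm v)/\sqrt2$ and write
$$
\psi=z_+e_++z_-e_-+\eta,\qquad P\eta=0.
$$
Set $R=\|\psi\|^2$, $r=|z|^2$ and $\mathbf N=z^\dagger\boldsymbol\sigma z/r$. By reality and mirror parity, the projections of $\sigma_z$, $\zeta\sigma_z$ and $\xi$ act on $z$ as $F\sigma_z$, $\pm\kappa\sigma_z$ and $\pm d\sigma_x$.

We subtract from the SOC term in Eq. (8) the total derivative $K\partial_x\Phi$, where
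$$
\Phi=\mathrm{Re}\langle\eta^\dagger i\sigma_zP\psi\rangle+\tfrac12FrN_xN_y .
$$
Since $\Phi$ is independent of the global phase, it is periodic in $x$, and the average is unchanged. The SOC term becomes $\mathrm{Re}\langle X^\dagger\psi_x\rangle$, with
$$
X/K=F\big[i\sigma_zz-\nabla_z(\tfrac12rN_xN_y)\big]+2Pi\sigma_z\eta+(1-P)i\sigma_z\eta .
$$
The last two terms together have norm at most $2\|\eta\|$.

To bound the bracket, put $A=\mathrm{Im}(z^\dagger \mathrm dz)/r$. Euler angles for $z$ give
$$
|\mathrm dz|^2=\frac{\mathrm dr^2}{4r}+rA^2+\frac r4|\mathrm d\mathbf N|^2,
$$
$$
\mathrm{Im}(z^\dagger\sigma_z\mathrm dz)-\mathrm d(\tfrac12rN_xN_y)=rN_zA-rN_x\,\mathrm dN_y-\tfrac12N_xN_y\,\mathrm dr .
$$
The squared norm of the bracket is therefore $r[N_z^2+N_x^2(4-3N_y^2)]$. Hence
$$
\|X\|\le K\big[F\sqrt r\,(|N_z|+2|N_x|)+2\|\eta\|\big].\tag{12}
$$

Next we bound $V$. Let $m_0=R-1$, $m_x=\langle\xi n\rangle$ and $m_z=\langle\zeta s_z\rangle$. The weight of $v$ in $\psi$ is $r(1-N_y)/2\ge rN_z^2/4$. Bessel's inequality then gives
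$$
V\ge\tfrac14\epsilon rN_z^2+\Gamma\|\eta\|^2+G(m_0^2+m_x^2)+G_sm_z^2.\tag{13}
$$

The sine of the angle between $\psi$ and $P\psi$ is $\|\eta\|/\sqrt R$. So the normalized expectation values of a bounded operator $O$ in these two states differ by at most
$$
2\|O\|\,\|\eta\|/\sqrt R .\tag{14}
$$
Apply this to $\zeta\sigma_z$ and to $\xi$, and use $\sqrt r\le\min(R,\sqrt R)+|m_0|/2$. We find
$$
\sqrt r|N_z|\le\frac{|m_z|+2\|\zeta\|_\infty\|\eta\|}{\kappa}+\frac{|m_0|}2,\qquad
\sqrt r|N_x|\le\frac{|m_x|+2\|\eta\|}{d}+\frac{|m_0|}2.\tag{15}
$$

In Eq. (12) we use the second bound in full. We use the first for a fraction $\theta=4G_s\kappa^2/(\epsilon+4G_s\kappa^2)$ of the $N_z$ term. This gives
$$
\frac{\|X\|}{2K}\le\frac F2\Big[\frac{\theta|m_z|}{\kappa}+(1-\theta)\sqrt r|N_z|+\frac{2|m_x|}{d}+\frac32|m_0|\Big]+\Big(1+\frac{2F}d+\frac{\theta F\|\zeta\|_\infty}\kappa\Big)\|\eta\|.
$$
The Cauchy-Schwarz inequality, Eq. (13) and $d\le1$ now give $\|X\|^2\le4\Lambda V$. Thus $\|X\|\|\psi_x\|\le\sqrt\Lambda(\|\psi_x\|^2+V)$, which proves Eq. (11).

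A ground state must have $\psi_x=0$ and $V=0$. If $\epsilon>0$, it equals $u$ up to a phase in each cell. If $b=0$, Eq. (15) gives $\mathbf N=\pm\hat y$, so it equals $u$ or $v$ up to a phase. Continuity at the cell boundaries fixes one phase and one fan throughout. ∎

For the fan, take $\zeta=w/\|w\|$. We have $d>0$, because $u_+\ge u_-$ on $[0,\pi/2]$ and Eq. (2) forbids equality throughout. The bracket in Eq. (10) does not depend on $K$. Hence, for *every* $|\Omega_1|=|\Omega_2|>0$, every density and every $|g_{12}|<g$, the fans are the ground states when $K$ is below the positive threshold set by Eq. (10).

*Stability of the fan phase.* The fan is not confined to the line $b=0$.

**Theorem 3.** If Eq. (10) holds at $b=0$, then for all sufficiently small $b$ there are exactly two ground states up to a phase. They are real, independent of $x$ and $2\pi$-periodic, and they tend to the two fans as $b\to0$.

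*Proof.* Let $u$ be the fan and write $\psi_\pm=u_\pm Z_\pm$. The ground states at $b=0$ are the constants on the two circles $Z=e^{i\vartheta}(1,\pm1)$. Let $D(Z)$ be the distance to these circles.

Equations (8) and (11) hold without the normalization constraint if $\mathcal E$ is replaced by $\mathcal G=\mathcal E-\mu\langle\!\langle n\rangle\!\rangle$. Equations (13) and (15) give
$$
\langle D^2\rangle\le C\big[\|\eta\|^2+m_0^2+r(N_x^2+N_z^2)\big]\le C'V.
$$
Together with Eq. (9), this yields, for some $c>0$,
$$
\mathcal G_0[Z]-\min\mathcal G_0\ge c\,\langle\!\langle|\nabla Z|^2+D^2\rangle\!\rangle.\tag{16}
$$

In particular, the Hessian on real $2\pi$-periodic functions of $y$ is positive definite. The implicit function theorem continues the fans to two normalized real solutions, smooth in $b$. They are screw images of each other, so they share their energy and their chemical potential $\mu_b$. We use $\mu_b$ to define $\mathcal G_b$.

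Now define a pointwise map $T_b(y,Z)=Z+O(b)$. Near each circle it rescales the components of $Z$ so that $(1,\pm1)$ goes to the continued solution. A phase-independent cutoff joins it to the identity elsewhere. For small $b$, it is a diffeomorphism of $\mathbb C^2$ that commutes with phase rotations.

The densities of $\mathcal G_b[T_bZ]$ and $\mathcal G_0[Z]$ differ by $b\mathcal R$. Here $\mathcal R$ is phase invariant and at most quadratic in $\nabla Z$. Near a circle, use $\vartheta$ and three transverse coordinates $t$. Then
$$
\mathcal R=\mathcal R_\pm(y)+\mathcal A(y)\cdot t+\sum_i\mathcal B_i(y)\cdot\partial_it+O(D^2+|\nabla Z|^2).
$$
No term linear in $\nabla\vartheta$ occurs, because real states carry no current. Both functionals are stationary at $t=0$, so $\mathcal A=\mathcal B_y'$ and the linear terms form a divergence. The functions $\mathcal R_\pm$ have a common mean $\bar{\mathcal R}$, so each $\mathcal R_\pm-\bar{\mathcal R}$ is the derivative of a periodic function.

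Cutting off these primitives away from the circles gives a periodic, phase-invariant vector field $\mathbf Y(y,Z)$ with
$$
|\mathcal R-\bar{\mathcal R}-\nabla\cdot\mathbf Y|\le C(D^2+|\nabla Z|^2).
$$
Away from the circles this bound holds because the left side is $O(1+|Z|^2+|\nabla Z|^2)$. Thus Eq. (16) survives for $\mathcal G_b[T_bZ]$, with $c$ replaced by $c-Cb$. The minimizers are the continued solutions. Since they are normalized, they also minimize Eq. (1). ∎

*Strong Raman coupling.* We now prove Theorem 1. A superscript 0 marks fan quantities, and $\simeq$ means that the ratio tends to 1 as $a\to\infty$. We take $\zeta=w^0/\|w^0\|$ and $b_*=\max(1,4K^2)$. For the helix we also decompose $\psi=\alpha u+\chi Ju$ pointwise. The appendices establish three facts.

**(E1)** For the fan,
$$
F^0\simeq\langle w^0\sin y\rangle\simeq f,\qquad (F^0/\kappa^0)^2\simeq\frac{2}{\sqrt\pi\,a^{1/4}},\qquad \|\zeta\|_\infty=O(a^{1/8}),
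$$
while $d^0\to1$ and $\Gamma^0\simeq\sqrt{8a}$.

**(E2)** For $e^{-2\sqrt a}\le b\le a$, we have $q[\psi]\ge\frac b3\langle\rho|\chi|^2\rangle$ and $\epsilon>0$.

**(E3)** For $e^{-2\sqrt a}\le b\le b_*$, we have $d\to1$, $\Gamma\simeq\sqrt{8a}$ and
$$
\langle|w-w^0|\rangle=O(b/\sqrt a),\qquad \frac{K^2F^2}{\epsilon}\le\frac{1+o(1)}{\beta}+o(1),
$$
the first relation holding up to the sign of $v$.

For $b=0$, (E1) gives $\Lambda=[1+o(1)]/\gamma+o(1)$. This proves (ii).

For (i) there are three ranges of $b$.

- If $\beta\le2$, then $F\simeq f$ and $\kappa\simeq\kappa^0$. Hence $\Lambda\le[1+o(1)]/(\beta+\gamma)+o(1)<1$.
- If $\beta\ge2$ and $b\le b_*$, then $F\to0$, and $\Lambda\le\frac12+o(1)$ already at $G_s=0$. Raising $G_s$ lowers no energy and leaves that of the helix unchanged.
- If $b>b_*$, integration by parts turns the SOC term of Eq. (8) into $2K\langle\rho\,\mathrm{Re}\,\chi^*\alpha_x\rangle$. Since $b/3>K^2$, (E2) makes Eq. (8) positive unless $\psi_x=0$ and $q[\psi]=0$.

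For (iii), use the fan as the reference state, which adds $-b\langle s_y\sin y\rangle$ to Eq. (8). Minimizing over $\psi_x$ gives
$$
\mathcal E-\mathcal E_0\ge\operatorname{Av}L,\qquad L=V-\tfrac14\|X\|^2-b\langle s_y\sin y\rangle .
$$
Here $b=O(f)$. By Eqs. (12) and (14), the last two terms of $L$ are $O(f^2R+\|\eta\|^2)$. So $L\ge0$ unless $\Gamma\|\eta\|^2+m_0^2+m_x^2=O(f^2)$.

In the latter case $\|\eta\|=o(f)$, $r\to1$ and $N_x\to0$. Also $\sqrt{G_s}\|\zeta\|_\infty=O(1)$, since $\gamma<1$. Equations (12)–(14) then give
$$
\frac{4L}{K^2f^2}\ge(\gamma-1)N_z^2-2\beta N_y+o(1)
=-(1-\gamma)-\frac{\beta^2}{1-\gamma}+(1-\gamma)\Big(N_y-\frac\beta{1-\gamma}\Big)^2+o(1).\tag{17}
$$
This is the lower bound in Eq. (5).

For the upper bound, take $\psi=e^{ikx}(\tilde u_+,e^{i\Delta}\tilde u_-)$ in the cell, where $\tilde u$ is the truncated fan profile of Appendix B. Continue it by $\psi(y+\pi)=e^{i\Delta}J\psi(y)$. This BPW has energy
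$$
\mathcal E_0+k^2+Kkf\sin\Delta+\tfrac14\gamma K^2f^2\sin^2\Delta-bf\cos\Delta+o(f^2)
$$
for $k=O(f)$. The choice $k=-\frac12Kf\sin\Delta$ and $\cos\Delta=\beta/(1-\gamma)$ gives Eq. (5).

A ground state must therefore make the square in Eq. (17) small outside a fraction $o(1)$ of the box. There $\langle s_z\rangle=fN_z+o(f)$, which gives Eq. (6). ∎

*Spin textures and momentum distribution.* At $b=0$ the fan has $s_z\equiv0$ and, unlike the BST, no modulation along $x$. It breaks the screw symmetry and carries the magnetization $\langle\!\langle s_y\rangle\!\rangle=\pm F^0$, perpendicular to the Raman field.

If $u_+=\sum_jc_je^{ijy}$, the two hyperfine components have amplitudes $c_j[1\mp i(-1)^j]/\sqrt2$. Every diffraction order therefore contains both spins with equal weight. In the BPW and the helix, successive orders carry opposite spins. Spin-resolved time-of-flight images can thus identify the fan.

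*Conclusion and discussion.* The ODPP has a fan phase in addition to the phases of Ref. [9]. Equation (10) certifies exact ground states at arbitrary couplings and density. At strong coupling it leads to the sharp boundary (7), where the polarized state gives way to the fan or the helix rather than to a stripe.

These results are within Gross-Pitaevskii theory, and three questions remain. We have not located the change from fan to helix, which lies in the strip $0<b<e^{-2\sqrt a}$, exponentially thinner than the width $K^2f/2$ in Eq. (7). In the polarized region we determine the energy and polarization to leading order, but do not prove that the minimizer is exactly a single Bloch wave. Finally, we have not estimated how large $a$ must be in Theorem 1. At moderate coupling, Eq. (10) can be tested by solving the one-dimensional problem (2).

## Appendix A: The fan profile

We start with bounds that hold for both the fan and the helix. A truncated Gaussian of width $a^{-1/4}$ for $u_+$ shows that $\mathcal E[u]+a=O(\sqrt a)$. Since $|\mathbf B|\le a$, both $\|u'\|^2$ and $G\langle\rho^2\rangle$ are $O(\sqrt a)$. Hence $\nu\equiv\mu+a=O(\sqrt a)$ and $\rho\le1+2\pi\|u'\|=O(a^{1/4})$.

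Equation (2) gives $\rho''\ge2(W-a)\rho$. Evaluating this at the maximum of $\rho$, we get
$$
a-\nu\le W\le a.\tag{A1}
$$
The function $l=u_+'/u_+$ then obeys $l'+l^2\le ay^2/2$ and $l(0)=0$. By comparison,
$$
l\le\sqrt{a/2}\;y,\qquad u_+(y)\le u_+(0)E(y),\qquad E(y)=e^{\sqrt{a/8}\,y^2}.\tag{A2}
$$

Now let $b=0$. For fixed $j\ge0$, the $j$th Neumann eigenvalue of $-\partial_y^2-a\cos y$ on $[0,\pi]$ is $-a+(4j+1)\sqrt{a/2}+O(1)$ [12]. Since $2G\rho=O(a^{1/4})$, we obtain $\nu=\sqrt{a/2}+O(a^{1/4})$ and $\Gamma\simeq\sqrt{8a}$.

The function
$$
h(y)=\frac{e^{-\sqrt{8a}\,[1-\cos(y/2)]}}{\cos(y/4)}
$$
satisfies $h''/h=a(1-\cos y)-\sqrt{a/2}+O(1)$. Therefore $u_+''/u_+-h''/h=O(a^{1/4})$.

For $y\ge Ca^{-1/4}$, the function $u_+$ is convex with $u_+'(\pi)=0$, so it decreases. With Eq. (A2), this gives $u_+(y')\le Cu_+(y)$ for all $y'\ge y$. Integrating the Wronskian of $h$ and $u_+$ from $\pi$ now yields
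$$
\Big|\Big(\ln\frac{u_+}h\Big)'\Big|\le C\sqrt a\,\frac{h(\pi)}{h(y)}+\frac{Ca^{1/4}}{h(y)}\int_y^\pi h .
$$
The last term is at most $Ca^{1/4}\min(a^{-1/4},a^{-1/2}/y)$, whose integral tends to zero. The first term has a bounded integral and is exponentially small on $[0,3\pi/4]$.

Thus $\sqrt2u_+\simeq\mathcal Nh$ on $[0,3\pi/4]$, and $u_+\le C\mathcal Nh$ on the whole cell. Normalization gives $\mathcal N^2\simeq2\sqrt\pi(a/2)^{1/4}$. Since $u_+$ concentrates at $y=0$, we have $d\to1$.

With $t=y-\pi/2$, it follows that
$$
w=2u_+u_-\simeq\frac{\mathcal N^2e^{-4(\sqrt2-1)\sqrt a}}{\cos\frac y4\cos\frac{\pi-y}4}\;e^{-4\sqrt a\,[1-\cos(t/2)]}\tag{A3}
$$
for $|t|\le\pi/4$. Elsewhere the right side bounds $w$ up to a constant. Near its peak, $w$ is proportional to $e^{-\sqrt a\,t^2/2}$. Laplace's method gives
$$
\langle w\rangle\simeq\sqrt{2/\pi}\,a^{-1/4}w(\pi/2),\qquad \langle w^2\rangle\simeq\pi^{-1/2}a^{-1/4}w(\pi/2)^2 ,
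$$
and (E1) follows.

## Appendix B: The helix profile

Throughout this appendix $e^{-2\sqrt a}\le b\le a$.

**1. Closeness to the fan for $b\le b_*$.** By Appendix A, $u^0_-\le\tau\equiv e^{-2.3\sqrt a}$ on $[0,1/3]$. Multiply $u_-^0$ by a fixed cutoff that vanishes at $0$ and equals 1 beyond $1/3$. Do the mirror operation on $u_+^0$, and normalize. The result $\tilde u$ obeys the boundary conditions of the helix. By Eq. (9), its energy is $\mathcal E_0-b\langle w^0\sin y\rangle+O(b\tau+\tau^2)$.

The energy of the helix $u$ is no larger, and it equals
$$
\mathcal E_0+q^0[u]+G\|\rho-\rho^0\|^2-b\langle s_y\sin y\rangle .
$$
Mirror parity gives $P^0u\propto u^0$. With $\eta=(1-P^0)u$, Eq. (14) then gives
$$
q^0[u]+G\|\rho-\rho^0\|^2\le2b\|\eta\|+O(b\tau).
$$
Since $q^0[u]\ge\Gamma^0\|\eta\|^2$ and $\tau\le b/\sqrt a$, we conclude that
$$
\|u-u^0\|=O(ba^{-1/2}),\qquad\|\rho-\rho^0\|=O(ba^{-1/4}),\qquad q^0[u]=O(b^2a^{-1/2}).\tag{B1}
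$$

**2. Behavior near $y=0$.** There is a point $y_1\in[1/4,1/3]$ with $u_-(y_1)\le b\,u_+(0)E(y_1)$. For $b\ge1$ this follows from $u_-\le u_+$. For $b\le1$, Eq. (B1) gives a point with $u_-(y_1)\le b$. It also gives $u_+(0)\ge1$, because $u_+$ has a fixed share of its weight in $[0,a^{-1/4}]$, where $u_+\le2u_+(0)$.

On $[0,y_1]$ we have $-u_-''+au_-\le b\,u_+(0)\,yE$ and $(yE)''\le\frac a2yE$. The maximum principle gives
$$
u_-\le\frac{2b}a\,u_+(0)\,yE+u_-(y_1)\frac{\sinh\sqrt a\,y}{\sinh\sqrt a\,y_1}.
$$
On $[0,y_0]$, with $y_0=a^{-2/5}$, this implies $u_-\le3(b/a)\,y\,u_+(0)$. There Eq. (2) gives $u_+''=O(\sqrt a)\,u_+(0)$ and $u_-''=O(by)\,u_+(0)$. Consequently, on $[0,y_0]$,
$$
\rho\simeq\rho(0),\qquad\phi\le7by/a,\qquad\phi'=O(a^{1/5}).\tag{B2}
$$

We also need a bound on the whole cell. The ratio $t=u_-/u_+$ obeys
$$
t''+2lt'=2at\cos y-b(1-t^2)\sin y ,
$$
with $t(0)=0$ and $t\le1$ on $[0,1]$. Suppose $t-y$ had a positive maximum in $(0,1)$. There the left side would be at most $\sqrt{2a}\,y$ and the right side at least $ay$, which is impossible for $a>2$. Hence $t\le y$ on $[0,1]$, and $\sin\phi\le2y$ on $[0,\pi/2]$. By mirror symmetry,
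$$
\sin\phi\le\pi\sin y\quad\text{on }[0,\pi].\tag{B3}
$$

**3. Positivity of $q$.** Put $B_\parallel=B_x\cos\phi+B_y\sin\phi$ and $B_\perp=B_y\cos\phi-B_x\sin\phi$. Equation (2) reads
$$
(\sqrt\rho)''=(W-B_\parallel+\phi'^2/4)\sqrt\rho,\qquad(\rho\phi')'=-2\rho B_\perp .
$$
Insert $\psi=\alpha u+\chi Ju$ in $q$ and integrate by parts. The boundary terms cancel those in the definition of $q$, leaving
$$
q[\psi]=\big\langle\rho\,\big(|\alpha'-\phi'\chi|^2+|\chi'|^2+U|\chi|^2\big)\big\rangle,\qquad U=2B_\parallel-\phi'^2.\tag{B4}
$$
The operator $\mathcal L=-\rho^{-1}\partial_y\rho\,\partial_y+U$ satisfies $\mathcal L\sin\phi=2b\sin y$.

Let $\omega=\min(a,\,2b\sin y/\sin\phi)$. Let $\lambda$ be the lowest Neumann eigenvalue of $\mathcal Lp=\lambda\omega p$. Its eigenfunction $p$ is positive and mirror symmetric. Green's identity gives
$$
\lambda\int_0^\pi\rho\,\omega p\sin\phi=2b\int_0^\pi\rho p\sin y-2\phi'(0)\rho(0)p(0).\tag{B5}
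$$

Suppose $\lambda\le1$. By Eq. (B2), $U\ge a\ge\lambda\omega$ on $[0,y_0]$, so $p$ is nondecreasing there. The integral on the right of Eq. (B5) is then at least $[1-o(1)]\rho(0)p(0)y_0^2$. Since $\phi'(0)\le7b/a$, the last term has relative size $O(a^{-1/5})$. As $\omega\sin\phi\le2b\sin y$, we get $\lambda\ge1-o(1)$. In all cases, therefore,
$$
q[\psi]\ge[1-o(1)]\langle\rho\,\omega|\chi|^2\rangle.\tag{B6}
$$
Equation (B3) gives $\omega\ge2b/\pi$. By Eqs. (B4) and (B6), $q[\psi]=0$ forces $\chi=0$ and $\alpha'=0$. This proves (E2).

**4. The second mode for $b\le b_*$.** For $\psi=v$ we have $w=-\rho\chi$. Equation (B6) and the Cauchy-Schwarz inequality give $F^2\le[1+o(1)]\,\epsilon\,\langle\rho/\omega\rangle$.

Within $y_0$ of either end, $\omega\ge a/4$ by Eq. (B2). Elsewhere $\rho/\omega\le\rho/a+u_+u_-/(b\sin y)$. Equations (A3) and (B1) then give
$$
\langle\rho/\omega\rangle\le[1+o(1)]\frac f{2b}+O(a^{-1/2}/y_0).
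$$
The last term is $O(a^{-1/10})$, which proves the bound on $F^2/\epsilon$ in (E3).

Finally, set $\|\psi\|_*^2=q^0[\psi]+\sqrt a\,\|\psi\|^2$. By Eq. (A1), $\|\psi'\|\le C\|\psi\|_*$, and so $\|\psi\|_\infty^2\le Ca^{-1/4}\|\psi\|_*^2$. Equations (B1) and (B2) bound the density, Raman and boundary terms of $q-q^0$ by $Cba^{-1/2}\|\psi\|_*^2$. Evaluating at $u$, where $q[u]=0$, gives $\mu-\mu^0=O(b)$. Thus
$$
|q[\psi]-q^0[\psi]|\le Cba^{-1/2}\|\psi\|_*^2 .
$$
The min-max principle now gives $\epsilon=O(b)$ and $\Gamma=\Gamma^0+O(b)$.

Test the eigenvalue equation of $v$ with $\eta=(1-P^0)v$. Since $\|v\|_*=O(a^{1/4})$, we get
$$
q^0[\eta]\le\epsilon\|\eta\|^2+Cba^{-1/4}\|\eta\|_* ,
$$
and hence $\|\eta\|=O(b/\sqrt a)$. Orthogonality to $u$ then gives $v=\pm v^0+O(b/\sqrt a)$ in norm. With Eq. (B1), this proves the statements on $w$ and $d$ in (E3).
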